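\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\dist}{\mathrm{dist}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{question}{\sc Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Yamabe problem on Berger spheres]{A short proof of bifurcation and local rigidity for the Yamabe problem on Berger spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bettiol and Piccione that determines where solutions to the Yamabe problem bifurcate from the three families of Berger spheres. One argument covers all three families. It rests on the equidistance of Hopf fibers, and uses neither representation theory nor Morse theory.
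\end{abstract}

\maketitle

\section{Introduction}

Every conformal class on a closed manifold of dimension $m\geq3$ contains a metric of constant scalar curvature, by the solution of the Yamabe problem due to Yamabe, Trudinger, Aubin and Schoen, see~\cite{lp}. Such a metric need not be unique, even up to scale. Since any family of homogeneous metrics is a family of solutions, one is led to the following local problem:

\begin{question}
At which members of a family of homogeneous metrics do other solutions, conformal to members of the family, accumulate?
\end{question}

Bettiol and Piccione~\cite{bp} answered this for the \emph{Berger spheres}, which are obtained from the unit round sphere by multiplying the metric by $t^2$ along the fibers of one of the Hopf fibrations ($n\geq1$)
\begin{equation}\label{eq:hopf}
S^1\to S^{2n+1}\to\mathbb CP^n,\quad S^3\to S^{4n+3}\to\mathbb HP^n,\quad S^7\to S^{15}\to S^8\left(\tfrac12\right).
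\end{equation}
Denoting these families by $\mathtt g_t$, $\mathtt h_t$ and $\mathtt k_t$, their result \cite[Thms 5.4, 6.5, 7.5]{bp} is that
\begin{itemize}
\item[(i)] $\mathtt g_t$ is locally rigid at every $t\neq1$;
\item[(ii)] each of $\mathtt h_t$ and $\mathtt k_t$ bifurcates at the terms of an explicit sequence $1=t_0>t_1>\cdots$ tending to $0$, and is locally rigid at every other $t>0$.
\end{itemize}
The purpose of this paper is to give a simpler proof of these statements (Theorem~\ref{thm:main}).

Let us first review the existing arguments. In \cite{bp}, the Laplacian is diagonalized simultaneously with its vertical part, following B\'erard-Bergery and Bourguignon~\cite{bbb}. Results of Tanno~\cite{tanno,tanno2} restrict the pairs of eigenvalues that occur, and these are compared with the scalar curvature one family at a time. The criteria of de Lima, Piccione and Zedda~\cite{lpz} then give the conclusion, with bifurcation coming from a jump of the Morse index. Later, Bettiol, Lauret and Piccione~\cite{blp} computed the whole spectrum, with multiplicities, from branching rules for each of the three transitive groups. Otoba and Petean~\cite{op} moved the Morse index argument to the base of the fibration. Henry and Petean~\cite{hp} and Betancourt de la Parra, Julio-Batalla and Petean~\cite{bjp} obtained branches by restricting to functions of an isoparametric function, where a singular ordinary differential equation shows that eigenvalues are simple. These last methods produce bifurcation values, but the spectrum of the total space is still needed to exclude all others.

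Our main simplification concerns that spectrum. Let $z$ be the orthogonal projection onto the linear span of one Hopf fiber. Since fibers are equidistant, $z$ is a multiple of an isometry on the span of any other fiber, and this makes the Laplacian triangular on polynomials in $z$ (Lemma~\ref{lem:key}). As the fiber varies, such polynomials span all polynomials, so the diagonal entries are all the eigenvalues. The same triangular form supplies the simple eigenvalues needed for bifurcation. The comparison with the scalar curvature reduces to a perfect square, see \eqref{eq:square}, and what remains is one application of the Mean Value Theorem and one of the Implicit Function Theorem. No commutation theorem, transitive group action or knowledge of the spectrum of the base is used, and the octonionic case needs no separate treatment.

Several ingredients are borrowed. The eigenvalue formula \eqref{eq:lambda} is that of \cite[Thm A]{blp}; only its derivation is, to our knowledge, new. The parallelism of Hopf fibers is classical, see Gluck, Warner and Ziller~\cite{gwz}. Separation of variables about a fiber appears, case by case, in the spherical functions of Johnson and Wallach~\cite{jw} and in the heat kernel computations of Baudoin, Wang and Cho~\cite{bw,bc}. Proposition~\ref{prop:rigid} is a direct version of \cite[Prop 3.1]{lpz}. Proposition~\ref{prop:bif} combines the symmetry reduction of \cite{hp,bjp} with the rescaling of Crandall and Rabinowitz~\cite{cr}. We prove what we use from these works, quoting only textbook facts.

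Section~\ref{sec:setup} fixes the equation and the terminology. The scalar curvature and the spectrum are computed in Sections~\ref{sec:metrics} and~\ref{sec:spec}. The theorem is proved in Section~\ref{sec:main}, and Section~\ref{sec:final} recovers the accompanying statements of \cite{bp} on symmetry breaking and the Morse index.

\section{Analytic setup for the Yamabe problem}\label{sec:setup}

\subsection{Yamabe equation}
Let $g_t$, $t>0$, be a smooth family of constant scalar curvature metrics on a closed manifold of dimension $m\geq3$, with Laplacians $\Delta_t\geq0$. Set
\[
p=\frac{m+2}{m-2},\qquad \sigma(t)=\frac{\scal(g_t)}{m-1}.
\]
By the conformal transformation law of scalar curvature~\cite{lp}, the metric $u^{p-1}g_t$, with $u>0$, has constant scalar curvature $(m-1)c$ if and only if
\begin{equation}\label{eq:yamabe}
(p-1)\Delta_tu+\sigma(t)u=c\,u^p.
\end{equation}

\subsection{Bifurcation and local rigidity}
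Fix $k\geq3$ and $0<\alpha<1$. The following notions are those of \cite{bp,lpz}.

\begin{definition}\label{def:bif}
We call $t_*>0$ a \emph{bifurcation value} if there are $\tau_i\to t_*$ and constant scalar curvature metrics $\tilde g_i\to g_{t_*}$ in $C^{k,\alpha}$ such that $\tilde g_i$ is conformal to $g_{\tau_i}$, has the same volume, and is different from it. Otherwise, the family is \emph{locally rigid} at $t_*$. We call $t_*$ a \emph{degeneracy value} if $\sigma(t_*)$ is a positive eigenvalue of $\Delta_{t_*}$.
\end{definition}

Equivalently, $t_*$ is a bifurcation value if \eqref{eq:yamabe} has \emph{non-constant} solutions $u_i\to1$ in $C^{k,\alpha}$, with $t=\tau_i\to t_*$ and some constants $c=c_i$. Indeed, the only constant conformal factor that preserves volume is $1$; conversely, the volume condition is achieved by multiplying the $u_i$ by constants tending to $1$.

\section{Berger metrics on spheres}\label{sec:metrics}

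We write the fibrations \eqref{eq:hopf} as $S^d\to S^m\stackrel{\pi}{\to}B$, with $b=\dim B=m-d$, so that
\[
(d,b)=(1,2n),\quad(3,4n)\quad\text{or}\quad(7,8).
\]
In each case, $\pi$ is a Riemannian submersion from the unit sphere $(S^m,g_1)\subset\R^{m+1}$ whose fibers are great $d$-spheres. From now on, $g_t$ is the metric obtained by multiplying the vertical part of $g_1$ by $t^2$.

\subsection{Scalar curvature}
The following formula is standard.

\begin{proposition}
The scalar curvature of $g_t$ is
\begin{equation}\label{eq:scal}
(m-1)\sigma(t)=\frac{d(d-1)}{t^2}+b(b+3d-1)-bd\,t^2.
\end{equation}
\end{proposition}

\begin{proof}
Let $A$ be the O'Neill tensor of $g_1$, and take $g_1$-orthonormal vectors, $U,V$ vertical and $X,Y$ horizontal. By O'Neill's formulas \cite[9.29, 9.69]{besse}, the planes $U\wedge V$, $X\wedge U$ and $X\wedge Y$ have $g_t$-curvatures $t^{-2}$, $t^2|A_XU|^2$ and $\sec_B(\pi_*X,\pi_*Y)-3t^2|A_XY|^2$. All of these equal $1$ when $t=1$, hence $|A_XU|=1$ and
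\begin{equation}\label{eq:sec}
\sec_t(U,V)=t^{-2},\quad \sec_t(X,U)=t^2,\quad \sec_t(X,Y)=1+3(1-t^2)|A_XY|^2.
\end{equation}
Since $\langle A_XY,U\rangle=-\langle Y,A_XU\rangle$, orthonormal bases satisfy $\sum|A_{X_i}X_j|^2=\sum|A_{X_i}U_l|^2=bd$. Summing \eqref{eq:sec} gives $d(d-1)t^{-2}+2bd\,t^2+b(b-1)+3bd(1-t^2)$.
\end{proof}

\subsection{Laplacians}
The volume form of $g_t$ is $t^d$ times that of $g_1$. We therefore take all integrals, means and $L^2$-norms $\|\cdot\|$ in the round measure, for which every $\Delta_t$ is self-adjoint. Passing from $g_1$ to $g_t$ multiplies the vertical part of $|\mathrm df|^2$ by $t^{-2}$. Integrating by parts on each fiber, we obtain the formula of~\cite{bbb},
\begin{equation}\label{eq:lap}
\Delta_t=\Delta_1+(t^{-2}-1)\Delta_v,
\end{equation}
where $\Delta_v$ acts on each fiber as the Laplacian of the unit sphere $S^d$.

\section{Spectrum of Berger spheres}\label{sec:spec}

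We use two facts about polynomials on $\R^{N+1}$, see \cite[Ch.~IV, \S2]{sw}. Every polynomial is a sum of terms $|x|^{2q}Y(x)$ with $Y$ homogeneous and harmonic; and if $P$ is homogeneous of degree $\ell$, then on the unit sphere
\begin{equation}\label{eq:polar}
\Delta_{S^N}P=\ell(\ell+N-1)P-\textstyle\sum_i\partial_i^2P.
\end{equation}

\subsection{Projection onto a fiber}
Given a fiber $F$, let $L\cong\R^{d+1}$ be its linear span, let $z\colon\R^{m+1}\to L$ be the orthogonal projection, and set $\rho=|z|^2$. Polynomials on $L$ are regarded as functions on $\R^{m+1}$ by composing with $z$. For integers $q,j\geq0$, define
\begin{equation}\label{eq:lambda}
\lambda^{q,j}(t)=2q(2q+2j+m-1)+jb+\frac{j(j+d-1)}{t^2},
\end{equation}
and write $\mu_q=\lambda^{q,0}(t)=2q(2q+m-1)$.

\begin{lemma}\label{lem:key}
The function $\rho$ is constant on every fiber. If $Y$ is a homogeneous harmonic polynomial of degree $j$ on $L$, then on $S^m$
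\begin{equation}\label{eq:key}
\Delta_t(\rho^qY)=\lambda^{q,j}(t)\,\rho^qY-2q(2q+2j+d-1)\,\rho^{q-1}Y,
\end{equation}
the last term being absent if $q=0$.
\end{lemma}

\begin{proof}
For $x\in S^m$ we have $|z(x)|=\cos\dist_{g_1}(x,F)=\cos\dist_B(\pi(x),\pi(F))$, which proves the first claim. Thus, if $L'$ is the span of any fiber, the linear map $z\colon L'\to L$ has constant norm on the unit sphere, so it is a multiple (possibly zero) of an isometry. It follows that $Y|_{L'}$ is again homogeneous of degree $j$ and harmonic. Applying \eqref{eq:polar} on each fiber, and then on $S^m$ with $\ell=2q+j$, we get
\begin{align*}
\Delta_v(\rho^qY)&=j(j+d-1)\,\rho^qY,\\
\Delta_1(\rho^qY)&=\ell(\ell+m-1)\,\rho^qY-2q(2q+2j+d-1)\,\rho^{q-1}Y.
\end{align*}
Here the last term is $\sum\partial_i^2(|z|^{2q}Y)$, computed in the $d+1$ variables of $L$. Substituting in \eqref{eq:lap} gives \eqref{eq:key}.
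\end{proof}

\subsection{Eigenvalues}
The spectrum can now be read from \eqref{eq:key}.

\begin{proposition}\label{prop:spec}
The following hold:
\begin{itemize}
\item[(i)] the eigenvalues of $\Delta_t$ are exactly the numbers $\lambda^{q,j}(t)$, $q,j\geq0$;
\item[(ii)] for a fixed fiber and $q\geq0$, the solutions of $\Delta_1\phi=\mu_q\phi$ that depend only on $\rho$ form a line $\R\phi_q$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $Y\neq0$ be as in Lemma~\ref{lem:key}. The functions $Y,\rho Y,\dots,\rho^qY$ are linearly independent on $S^m$, because $z(S^m)$ is the unit ball of $L$. On their span, $\Delta_t$ is triangular with distinct diagonal entries $\lambda^{0,j}(t)<\dots<\lambda^{q,j}(t)$, hence diagonalizable. So each number \eqref{eq:lambda} is an eigenvalue, and each polynomial in $z$ is a sum of eigenfunctions with eigenvalues among \eqref{eq:lambda}.

This applies in particular to the powers $\langle x,\cdot\rangle^\ell$ with $x\in F$, and therefore with any $x\in S^m$, since $F$ is arbitrary. By polarization, these powers span all polynomials, which are dense in $L^2(S^m)$. An eigenfunction with any other eigenvalue would be orthogonal to all of them. This proves (i).

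Taking $Y=1$ and $t=1$, we see that the polynomials in $\rho$ have a basis of eigenfunctions $\phi_0,\phi_1,\dots$ with eigenvalues $\mu_0<\mu_1<\cdots$. By the Weierstrass theorem, this is a complete orthogonal system among continuous functions of $\rho$, and (ii) follows.
\end{proof}

\section{\texorpdfstring{Homogeneous spheres $(S^m,g_t)$}{Homogeneous spheres}}\label{sec:main}

\subsection{Degeneracy values}
If $d=3$ or $7$, then \eqref{eq:scal} shows that $\sigma'<0$ and that $\sigma(t)\to+\infty$ as $t\to0$, while $\sigma(1)=m<\mu_1$. So for each $q\geq1$ there is a unique $t_q>0$ with $\sigma(t_q)=\mu_q$, and $1>t_1>t_2>\cdots\to0$. Solving the quadratic equation for $t_q^2$ gives
\begin{equation}\label{eq:tq}
t_q^2=\sqrt{\beta_q^2+\frac{d-1}{b}}-\beta_q,\qquad \beta_q=\frac{(m-1)\mu_q-b(b+3d-1)}{2bd}.
\end{equation}

\begin{proposition}\label{prop:deg}
The degeneracy values of $g_t$ are $t_0=1$ and, if $d=3$ or $7$, the numbers $t_q$, $q\geq1$.
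\end{proposition}

\begin{proof}
If $j\geq1$, then \eqref{eq:lambda}, \eqref{eq:scal} and $m=b+d$ give
\begin{equation}\label{eq:square}
\lambda^{q,j}(t)-\sigma(t)\;\geq\; b+\frac d{t^2}-\sigma(t)\;=\;\frac{bd}{m-1}\Big(t-\frac1t\Big)^2,
\end{equation}
with equality for $(q,j)=(0,1)$. Thus $t=1$ is a degeneracy value, and $t\neq1$ is one precisely when $\sigma(t)=\mu_q$ for some $q\geq1$. This never happens if $d=1$, since then $\sigma(t)=m+1-t^2<2(m+1)=\mu_1$.
\end{proof}

\subsection{Local rigidity}
Away from these values, uniqueness holds even in a $C^0$ neighborhood.

\begin{proposition}\label{prop:rigid}
If $t_*$ is not a degeneracy value, there is $\varepsilon>0$ such that every $C^2$ solution of \eqref{eq:yamabe}, for any $c$, with $|t-t_*|<\varepsilon$ and $\max|u-1|<\varepsilon$ is constant.
\end{proposition}

\begin{proof}
Let $\sigma_*=\sigma(t_*)$. Since $\lambda^{q,j}(t)\geq q+j$, only finitely many of these continuous functions come near $\sigma_*$. Hence there is $\delta>0$ such that, for $t$ near $t_*$, all positive eigenvalues of $\Delta_t$ are at distance at least $\delta$ from $\sigma_*$.

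Write \eqref{eq:yamabe} as $\Delta_tu=f(u)$, with $f(y)=(cy^p-\sigma(t)y)/(p-1)$. Integration gives $c=\sigma(t)\int u\big/\int u^p$, which tends to $\sigma_*$ as $\varepsilon\to0$. So, for small $\varepsilon$, we have $|f'-\sigma_*|\leq\delta/2$ on $[1-\varepsilon,1+\varepsilon]$. Let $\bar u$ be the mean of $u$, and set
\[
w=u-\bar u,\qquad h=f(u)-f(\bar u)-\sigma_*w.
\]
By the Mean Value Theorem, $|h|\leq\frac\delta2|w|$. The function $(\Delta_t-\sigma_*)w$ has mean zero and differs from $h$ by a constant, so
\[
\delta\|w\|\leq\|(\Delta_t-\sigma_*)w\|\leq\|h\|\leq\tfrac\delta2\|w\|.
\]
Therefore $w=0$.
\end{proof}

\subsection{Bifurcation}
Fix a fiber, and let $L$, $\rho$ and $\phi_q$ be as in Section~\ref{sec:spec}.

\begin{proposition}\label{prop:bif}
Let $d=3$ or $7$, and $q\geq1$. There is a smooth curve $s\mapsto(t(s),u_s)\in\R\times C^{k,\alpha}(S^m)$ of solutions of \eqref{eq:yamabe}, defined near $s=0$, with $t(0)=t_q$, $u_0=1$, and $u_s$ non-constant for $s\neq0$.
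\end{proposition}

\begin{proof}
Let $\mathcal X^\ell\subset C^{\ell,\alpha}(S^m)$ be the closed subalgebra of functions that depend only on $\rho$, and let $\mathcal W^\ell\subset\mathcal X^\ell$ consist of those $L^2$-orthogonal to $\phi_q$. Elements of $\mathcal X^k$ are constant on fibers, so $\Delta_t=\Delta_1$ on $\mathcal X^k$. They are also the functions invariant under the group $K=\mathrm O(L)\times\mathrm O(L^\perp)$ of round isometries, so $\Delta_1\mathcal X^k\subset\mathcal X^{k-2}$.

Let $E$ be the full $\mu_q$-eigenspace of $\Delta_1$. By the Fredholm alternative and Schauder theory, $\Delta_1-\mu_q$ is an isomorphism $C^{k,\alpha}\cap E^\perp\to C^{k-2,\alpha}\cap E^\perp$, and it commutes with $K$. The orthogonal projection of an invariant function to $E$ is invariant, hence a multiple of $\phi_q$ by Proposition~\ref{prop:spec}(ii). Thus $\mathcal X^\ell\cap E^\perp=\mathcal W^\ell$, and $\Delta_1-\mu_q\colon\mathcal W^k\to\mathcal W^{k-2}$ is an isomorphism.

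By the binomial series, $(1+y)^p-(1+y)=(p-1)\big(y+y^2R(y)\big)$, where $R$ is a power series converging for $|y|<1$. So $u=1+sw$ solves \eqref{eq:yamabe} with $c=\sigma(t)$ whenever
\[
G(s,t,w):=\Delta_1w-\sigma(t)\big(w+sw^2R(sw)\big)=0.
\]
Since $\mathcal X^k$ is a Banach algebra, $G$ is a smooth map from a neighborhood of $(0,t_q,\phi_q)$ in $\R\times\R\times(\phi_q+\mathcal W^k)$ to $\mathcal X^{k-2}=\mathcal W^{k-2}\oplus\R\phi_q$. It vanishes at that point, where its derivative in $(t,w)$ is
\[
\R\times\mathcal W^k\ni(\dot t,\dot w)\longmapsto(\Delta_1-\mu_q)\dot w-\sigma'(t_q)\,\dot t\,\phi_q.
\]
This is an isomorphism, because $\sigma'(t_q)\neq0$. The Implicit Function Theorem gives a smooth curve of zeros $(s,t(s),w_s)$ through $(0,t_q,\phi_q)$, and we set $u_s=1+sw_s$. As $\int\phi_q=0$ and $\int u_s\phi_q=s\|\phi_q\|^2$, the function $u_s$ is non-constant for $s\neq0$.
\end{proof}

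\begin{theorem}[Bettiol--Piccione]\label{thm:main}
The only bifurcation value of $(S^{2n+1},\mathtt g_t)$ is $t=1$. The bifurcation values of $(S^{4n+3},\mathtt h_t)$ and of $(S^{15},\mathtt k_t)$ are $t_0=1$ and the numbers $t_q$, $q\geq1$, given by \eqref{eq:tq}, which decrease to $0$. Each family is locally rigid at all other $t>0$.
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:deg} and~\ref{prop:rigid}, there are no bifurcation values besides those listed. By Proposition~\ref{prop:bif}, each $t_q$ with $q\geq1$ is one. For $t_*=1$, take $\tau_i=1$ in Definition~\ref{def:bif}, and let $\tilde g_i$ be the pull-backs of $g_1$ by non-isometric M\"obius transformations tending to the identity.
\end{proof}

\begin{remark}
For $\mathtt h_t$ we have $3n\beta_q=(2n+1)q(q+2n+1)-2n(n+2)$, and \eqref{eq:tq} agrees with \cite[(6.2)]{bp}. For $\mathtt k_t$ it reads
\[
2t_q^2=\sqrt{3+(q^2+7q-4)^2}-(q^2+7q-4).
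\]
This is \cite[(7.2)]{bp}, after restoring the square under the radical that is missing in the arXiv version.
\end{remark}

\section{Remarks on symmetry and Morse index of solutions}\label{sec:final}

Two further statements of \cite{bp} follow from the above computations. The first shows that all metrics bifurcating at $t_q$, $q\geq1$, are non-homogeneous, without appeal to the classification of homogeneous metrics.

\begin{proposition}
Let $d=3$ or $7$, and $t<1$. If $u^{p-1}g_t$ is homogeneous, then $u$ is constant.
\end{proposition}

\begin{proof}
Where the Weyl tensor of a metric vanishes, orthonormal vectors satisfy $\sec(e,e')=P(e,e)+P(e',e')$, with $P$ the Schouten tensor. For $g_t$ this would force $\sec_t(U,V)+\sec_t(X,Y)=\sec_t(X,U)+\sec_t(Y,V)$. By \eqref{eq:sec}, the left side exceeds $2$ and the right side is $2t^2<2$. Since $g_t$ is homogeneous, the norm of its Weyl tensor is therefore a positive constant. The conformal change multiplies this norm by $u^{1-p}$, and the result must again be constant.
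\end{proof}

The second concerns the \emph{Morse index} of $g_t$, that is, the number of positive eigenvalues of $\Delta_t$ below $\sigma(t)$, counted with multiplicity.

\begin{proposition}
The Morse index of $g_t$ is the number of positive eigenvalues of the Laplacian of $B$ below $\sigma(t)$, counted with multiplicity.
\end{proposition}

\begin{proof}
By density, the eigenfunctions constructed in the proof of Proposition~\ref{prop:spec} span every eigenspace. By \eqref{eq:square}, those with eigenvalue below $\sigma(t)$ have $j=0$, so they are constant on fibers. On such functions $\Delta_t$ acts as the Laplacian of $B$, since the fibers are totally geodesic.
\end{proof}

\end{document}
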